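\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\DP}{\mathsf{dp}}
\newcommand{\brg}{\mathsf{brg}}
\newcommand{\Lttw}{\CMSO/\mathsf{ttw}{+}\DP}
\newcommand{\Lbrg}{\CMSO/\brg{+}\DP}
\newcommand{\LG}{\CMSO/\brg{+}\DP_\Gamma}
\newcommand{\pin}{\mathsf{in}}
\newcommand{\pout}{\mathsf{out}}

\title{Model Checking for Low Bidimensionality Fragments of CMSO\\
with Group-Labelled Paths on Topological-Minor-Free Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Recent algorithmic meta-theorems for classes excluding a (topological) minor combine a disjoint-paths predicate with restricted set quantification. These logics cannot control the parity of a path, or even define bipartiteness. We let the predicate prescribe the label of each path in a finite group, and we quantify over all vertex sets of bounded bidimensionality. We prove that model checking is non-uniformly fixed-parameter tractable on topological-minor-free graphs labelled by a finite abelian group. The case of the trivial group answers the first open question of Sau, Schirrmacher, Siebertz, Stamoulis, Thilikos, and Vigny. On minor-free classes we obtain a uniform cubic algorithm for every finite group and arbitrary labels, which covers path lengths modulo any fixed integer. The combinatorial core is a unique linkage theorem for all finite groups. Its proof is short and uses no flat walls, vortices, or surfaces.
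\end{abstract}

\section{Introduction}

\subparagraph{Algorithmic meta-theorems.}
An algorithmic meta-theorem turns the logical definition of a problem into an efficient algorithm on a class of graphs. The two reference points are Courcelle's theorem for counting monadic second-order logic ($\CMSO$) on classes of bounded treewidth~\cite{Cou}, and the theorem of Grohe, Kreutzer, and Siebertz for first-order logic ($\FO$) on nowhere dense classes~\cite{GKS}. Many algorithms from graph minor theory are explained by neither: they solve global problems on graphs of unbounded treewidth.

\subparagraph{Logics between $\FO$ and $\CMSO$.}
A sequence of logics has been designed to capture these algorithms. Separator logic and disjoint-paths logic $\FO{+}\DP$~\cite{Boj,SSV} are tractable on classes excluding a topological minor~\cite{PSSTV,GST,SSSTV}. Sub-connectivity logic is tractable on classes excluding a minor~\cite{subconn}.

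Sau, Stamoulis, and Thilikos~\cite{SST} added set quantifiers. The \emph{bidimensionality} $\brg(G,X)$ of a vertex set $X$ is the largest $b$ such that $G$ has a minor model of the $(b\times b)$-grid in which every branch set meets~$X$. Their logic $\Lbrg$, also written $\CMSO/\mathsf{atw}{+}\DP$, quantifies over sets of bounded bidimensionality and is tractable on minor-free classes. Sau, Schirrmacher, Siebertz, Stamoulis, Thilikos, and Vigny~\cite{source} reached topological-minor-free classes for the fragment $\Lttw$, in which sets must have bounded torso treewidth. Their first open question is whether this is possible for all of $\Lbrg$.

\subparagraph{Parity and group labels.}
Another branch of graph minor theory lies outside $\Lbrg$ altogether. It studies odd cycles, odd minors, and paths of prescribed length modulo~$m$. Algorithms for the underlying disjoint-paths problems were given by Kawarabayashi, Reed, and Wollan~\cite{KRW} for parity, and by Huynh~\cite{Huy09,Huy26} and Liu and Yoo~\cite{LY} for abelian groups. Such an algorithm evaluates a single atom. It does not yield fixed-parameter model checking, where the terminals and the deleted sets are bound by alternating quantifiers.

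Let $\Gamma$ be a finite group. A \emph{$\Gamma$-labelling} of a graph assigns an element $\lambda(u,v)\in\Gamma$ to every ordered pair of adjacent vertices. The label of a path is the product of the labels along it. The labelling is \emph{skew} if $\lambda(v,u)=\lambda(u,v)^{-1}$ for all edges; this is the usual notion of a group-labelled graph. For example, the constant label $1\in\mathbb Z_m$ measures length modulo $m$, and it is skew for $m=2$.

The logic $\LG$ extends $\Lbrg$ by the atoms
\[
\DP_{\gamma_1,\dots,\gamma_k}(x_1,y_1,\dots,x_k,y_k;\,X_1,\dots,X_p).
\]
Such an atom states that $G-(X_1\cup\dots\cup X_p)$ contains disjoint paths $P_1,\dots,P_k$, where $P_i$ runs from $x_i$ to $y_i$ and has label~$\gamma_i$.

\subparagraph{Our results.}
Our main result is the following.

\begin{theorem}\label{thm:top}
There is an absolute constant $c$ with the following property. For every finite abelian group $\Gamma$, graph $H$, and sentence $\varphi\in\LG$, there is an algorithm that decides in time $O(|G|^c)$ whether a given $H$-topological-minor-free graph $G$ with a skew $\Gamma$-labelling satisfies~$\varphi$.
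\end{theorem}

For the trivial group this answers the question of~\cite{source}. For $\Gamma=\mathbb Z_2$ the logic is strictly stronger than $\Lbrg$ (Section~\ref{sec:power}). It can say that $G-X$ is bipartite, contains $k$ disjoint odd cycles, contains a subdivision of a fixed graph with prescribed parities, or excludes a fixed odd minor. These statements may occur under arbitrary quantifier alternation. In particular, the modification problems of~\cite{compound,source} remain tractable with such target properties.

Unlike the cubic algorithm of~\cite{source}, Theorem~\ref{thm:top} is non-uniform, and we do not optimize~$c$. On minor-free classes we obtain a uniform cubic algorithm, with no restriction on the group or the labelling.

\begin{theorem}\label{thm:minor}
There are a computable function $f$ and an algorithm that, given a finite group $\Gamma$, a sentence $\varphi\in\LG$, a graph $H$, and an $H$-minor-free graph $G$ with an arbitrary $\Gamma$-labelling, decides whether $G\models\varphi$ in time $f(|\varphi|,|\Gamma|,|H|)\cdot|G|^3$.
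\end{theorem}

Both results rest on a labelled version of the Unique Linkage Theorem. A \emph{linkage} of \emph{order} $k$ is a sequence of $k$ disjoint paths, each directed from a source to a sink. Two linkages are \emph{equivalent} if corresponding paths have the same source, sink, and label.

\begin{theorem}\label{thm:ult}
There is a computable function $w$ with the following property. Let $\Gamma$ be a finite group and let $L$ be a linkage of order $k$ that covers all vertices of a $\Gamma$-labelled graph $G$. If no other linkage of $G$ is equivalent to $L$, then $G$ has treewidth at most $w(k,\Gamma)$.
\end{theorem}

The unlabelled case is due to Robertson and Seymour~\cite{GM21}. Kawarabayashi and Wollan~\cite{KW} shortened its proof, and Cavallaro et al.~\cite{CGKTW} obtained a single-exponential bound. Rerouting theorems for abelian groups underlie~\cite{Huy09,Huy26,LY}. The earlier proofs that we know of pass through flat or nearly embedded subgraphs. Ours uses Ramsey's theorem and Higman's lemma instead, at the price of a very large function~$w$.

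\subparagraph{Our proof.}
Rerouting a linkage changes its labels. If many reroutings are arranged in series, however, their effects lie in a finite group, and some of them cancel. We find such series in \emph{cables}, which are bundles of subpaths running side by side. Large treewidth yields a cable in the shape of a large grid. Cancellation then forces the rest of the linkage to form a bounded number of parallel bands, and Higman's lemma thins these bands out. This proves Theorem~\ref{thm:ult}.

The same cancellation moves any linkage onto a few fixed paths across an annulus. This is a labelled version of the combing lemma of Golovach, Stamoulis, and Thilikos~\cite{comb}. Following the strategy of~\cite{GST,SST}, we use it to shrink the ranges of the quantifiers inside a flat wall and then delete a vertex. This proves Theorem~\ref{thm:minor}.

For Theorem~\ref{thm:top}, we show that the logic collapses to $\FO$ on unbreakable graphs with a large clique minor. This extends the collapse for $\FO{+}\DP$ in~\cite{SSSTV}, and it uses a theorem of Geelen and Gerards~\cite{GG}. It is the only step that needs a skew labelling over an abelian group.

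\subparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ult} proves Theorem~\ref{thm:ult}. Sections~\ref{sec:comb} and~\ref{sec:minor} prove Theorem~\ref{thm:minor}, and Sections~\ref{sec:collapse} and~\ref{sec:mc} prove Theorem~\ref{thm:top}. Section~\ref{sec:power} treats expressive power and hardness, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs.}
Input graphs are finite and simple and may carry vertex colors. A path may consist of one vertex. The sources and sinks of a linkage are its \emph{terminals}. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$.

A set $Y$ is \emph{well-linked} if any two subsets of $Y$ of the same size $s$ are joined by $s$ disjoint paths. We use two standard facts~\cite{Reed}. A graph of treewidth $w$ has a well-linked set of size at least $w$. In such a graph, every family of pairwise intersecting connected sets can be hit by $w+1$ vertices.

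\subparagraph{The logic.}
The atoms of $\LG$ are the labelled disjoint-paths atoms, equality, colors, $x\in X$, $|X|\equiv i\pmod m$, and ``$x$ is adjacent to $y$ and $\lambda(x,y)=\gamma$''. Formulas are built with Boolean connectives, vertex quantifiers, and the quantifiers $\exists_{\brg\le b}X$. The size of a formula accounts for $b$ and $m$.

The condition $\brg(G,X)\le b$ is expressed by an $\FO{+}\DP$ formula $\sigma_b(X)$ that is computable from $b$~\cite{source}. It excludes finitely many subdivisions with specified vertices in $X$. We therefore write each set quantifier as an ordinary \emph{guarded} quantifier $\exists X(\sigma_b(X)\wedge\theta)$. Every formula is then expressible in $\CMSO_2$, which also allows quantification over edge sets.

\subparagraph{Cancellation.}
A subpath may be traversed in either direction, so we record both of its labels. For a directed path $P$ with reverse $P^{-1}$, put
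\[
\mu(P)=\bigl(\lambda(P),\lambda(P^{-1})^{-1}\bigr)\in\Gamma^2 .
\]
Then $\mu(PQ)=\mu(P)\mu(Q)$. We also put $M(s)=s!\,|\Gamma|^{2s}$.

\begin{lemma}\label{lem:cancel}
Let $P_1,\dots,P_s$ be disjoint subpaths of a linkage $L$, each directed arbitrarily, and let $M=M(s)$. Let $P_i^1,\dots,P_i^M$ be edge-disjoint subpaths that occur on $P_i$ in this order. For each $j$, let $\mathcal Q^j$ be a set of $s$ disjoint paths that join the first vertices of $P_1^j,\dots,P_s^j$ to their last vertices, in any order, and that meet $L$ only in these subpaths. Suppose that different sets $\mathcal Q^j$ share no vertex outside $L$. Then there is a non-empty interval $I$ such that replacing $P_1^j,\dots,P_s^j$ by $\mathcal Q^j$ for all $j\in I$ gives a linkage equivalent to~$L$.
\end{lemma}

\begin{proof}
For $v\in P_i$, let $g(v)$ be the value of $\mu$ on the initial part of $P_i$ up to $v$. The \emph{defect} of a path $Q$ from $u$ to $v$ is $g(u)\mu(Q)g(v)^{-1}$. Defects multiply under concatenation, and subpaths of the $P_i$ have defect~$1$.

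The set $\mathcal Q^j$ defines a permutation of $[s]\times\Gamma^2$: it maps $(i,x)$ to $(i',x\delta)$ if its path that starts on $P_i$ ends on $P_{i'}$ and has defect $\delta$. Permutations of this form make up a group of order $M$. Two of the $M+1$ prefix products coincide, so the product over some non-empty interval is the identity. Replacing over this interval turns each $P_i$ into a path with the same ends and the same value of~$\mu$.
\end{proof}

\section{A unique linkage theorem for finite groups}\label{sec:ult}

We prove Theorem~\ref{thm:ult} in a form that allows contractions. A \emph{frame} consists of a $\Gamma$-labelled graph $G$, a linkage $L$ of order at most $k$, and disjoint trees that cover $V(G)$ and each intersect $L$ in a path. The frame is \emph{rigid} if every linkage equivalent to $L$ contains all edges of $L$ that lie outside the trees. Its \emph{quotient} is the multigraph obtained by contracting the trees and deleting loops.

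\begin{theorem}\label{thm:frame}
The quotient of a rigid frame has treewidth at most $w(k,\Gamma)$, for a computable function~$w$.
\end{theorem}

Theorem~\ref{thm:ult} is the case in which every tree is a single vertex.

For the rest of the section, fix a rigid frame. Subdivide each edge of $L$ outside the trees by a new vertex, called a \emph{port}. One half of the edge keeps its two labels and the other half gets the identity. Let $F$ be the resulting quotient. The linkage $L$ covers $V(F)$. The edges of $F$ outside $L$ are \emph{rungs}; no rung is incident with a port.

A path of $F$ between ports or terminals lifts to a unique path of the subdivided graph, whose labels it inherits. We only concatenate paths at ports, so labels multiply. By rigidity, \emph{no linkage of $F$ equivalent to $L$ omits a port}. In this section, ``bounded'' means bounded by a computable function of $k$ and~$\Gamma$.

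\subsection{Cables}

A \emph{cable} consists of disjoint, arbitrarily directed subpaths of $L$, called \emph{lanes}. Each lane starts and ends at a port and is cut at ports into the same number of non-trivial segments. The $j$th \emph{slice} is the subgraph of $F$ induced by the $j$th segments. We may drop lanes, keep only a run of consecutive slices, or merge consecutive slices. In the \emph{lane graph}, two lanes are adjacent if every slice contains a rung between them.

A \emph{detour} in a slice with $s$ segments is a set of $s$ disjoint paths in the slice, from the first ports of the segments to their last ports, other than the set of segments itself. A detour omits a port. So Lemma~\ref{lem:cancel} gives the following.

\begin{corollary}\label{cor:detour}
In a cable with $s$ lanes, fewer than $M(s)$ slices have a detour.
\end{corollary}

\begin{lemma}\label{lem:grow}
If the treewidth of the quotient exceeds a computable function of $k,\Gamma,s,m$, then $F$ has a cable with $s$ lanes, $m$ slices, and a connected lane graph.
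\end{lemma}

\begin{proof}
Take a large well-linked set $Y$ that contains no ports. By induction on $s$ we find, for every $m$, such a cable with a vertex of $Y$ in every slice. For $s=1$, cut up a path of $L$ that contains many vertices of~$Y$.

For the step, put $N=s(k+s)(m+2)^2$ and $\ell=N+6s$. Take such a cable with $s$ lanes and $2M(s)N\ell$ slices. By Corollary~\ref{cor:detour}, its first half contains a run of $N\ell$ slices that merge into a slice $D$ without a detour. Consider the bipartite graph between the slices of this run and the vertices outside $D$, with adjacency given by rungs.

Suppose first that it has a matching of size $N$. The graph $L-V(D)$ has at most $k+s$ components. So $(m+2)^2$ rungs of the matching join the same lane to the same component. By the Erd\H os--Szekeres theorem, $m+2$ of them have their ends in monotone order along this component. Discard the first and the last. The ports between consecutive ends cut out a new lane with $m$ segments. Merging the old slices accordingly completes the step.

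Otherwise, by K\H onig's theorem, there are a run $D'$ of $\ell$ slices in $D$ and a set $X$ of fewer than $N$ vertices such that every rung from $D'$ to the outside of $D$ ends in $X$. We derive a contradiction with a sweeping argument of Robertson and Seymour~\cite{GM1}.

A \emph{cut} chooses one vertex $v_i$ of $D$ on each lane $i$. It is \emph{clean} if no rung of $D$ joins a vertex strictly before the cut to a vertex strictly after it. The first ports form a clean cut. We claim that in every clean cut, except the one formed by the last ports, some vertex can be advanced by one step so that the cut stays clean. If not, each $v_i$ that is not a last port has a rung to a vertex strictly after $v_{\pi(i)}$ on some lane $\pi(i)$. The map $\pi$ has a cycle. Leaving each lane $i$ of this cycle at $v_i$ and continuing on lane $\pi(i)$ gives a detour in $D$, which is impossible. Hence a monotone sequence of clean cuts sweeps across~$D$.

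In a clean cut, the vertices on two adjacent lanes lie in equal or consecutive slices, since a slice between them would contain a forbidden rung. The lane graph is connected, so the whole cut lies within $s-1$ slices of its vertex on the first lane. Choose two cuts of the sequence whose vertices on the first lane lie in the $s$th slice and in the $s$th last slice of $D'$. Both cuts lie in $D'$. At least $\ell-4s=N+2s$ vertices of $Y$ lie strictly between them. The two cuts and $X$ have fewer than $N+2s$ vertices in total, and they separate these vertices of $Y$ from those in the second half of the cable. This contradicts well-linkedness.
\end{proof}

\subsection{Moving paths between lanes}

Let $U$ be a spanning tree of the lane graph of a cable, and place tokens on distinct lanes. A \emph{move} slides a token along an edge of $U$ to an unoccupied lane. A \emph{realization} of a sequence of moves is a set of disjoint paths in the cable, one for each token, from the first port of its initial lane to the last port of its final lane.

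\begin{lemma}\label{lem:moves}
Suppose that the number of slices exceeds a computable function of $\Gamma,|U|,n$. Then there are maps $\pin$ and $\pout$ from the end ports of the lanes to $\Gamma$ with the following property. Every sequence of at most $n$ moves has a realization in which each path, traversed in either direction from $p$ to $p'$, has label $\pin(p)\pout(p')$. The same formula holds for the lanes themselves.
\end{lemma}

\begin{proof}
For each edge $ab$ of $U$ and each slice, fix a rung between $a$ and $b$. A token can use this rung while all other tokens follow their lanes. Let $\delta_{ab}$ and $\delta_{ba}$ be the defects of the two possible passages through the slice, as in Lemma~\ref{lem:cancel}. By the pigeonhole principle, many slices agree on all these defects. We change lanes only in those slices.

Root $U$. Put $h(\mathrm{root})=1$, and $h(b)=h(a)\delta_{ab}$ for each child $b$ of $a$. We realize the move from $a$ to $b$ by one passage. We realize the move from $b$ to $a$ by $2e-1$ alternating passages, where $e=|\Gamma|^2$. Their total defect is $\delta_{ba}(\delta_{ab}\delta_{ba})^{e-1}=\delta_{ab}^{-1}$.

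So the path $Q$ of a token that travels from any lane $a$ to any lane $b$ has defect $h(a)^{-1}h(b)$. This means $\mu(Q)=\alpha(a)\beta(b)$, where $\alpha(a)=h(a)^{-1}$ and $\beta(b)=h(b)\mu(b)$. Write $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$. Set $(\pin,\pout)=(\alpha_1,\alpha_2^{-1})$ on first ports and $(\pin,\pout)=(\beta_2^{-1},\beta_1)$ on last ports.
\end{proof}

Put $c=2k|\Gamma|$. A \emph{yard} is a star with $2c$ leaves, or a tree formed by three paths of lengths $c,c,1$ with a common end. A yard has more than $2c$ vertices.

In a yard, up to $c$ distinguishable tokens can be moved from any placement to any other. This is clear for the star. In the other tree, first gather the tokens on one long leg. Any token can then be brought to the front, by parking it on the short leg while those before it wait on the other long leg. This produces every order, and moves are reversible.

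\begin{lemma}\label{lem:yard}
A cable whose lane graph contains a yard has a bounded number of slices.
\end{lemma}

\begin{proof}
Suppose not. Keep only the lanes of the yard and apply Lemma~\ref{lem:moves}. Consider a lane that the $i$th path of $L$ enters at the port $p$. Give it a color consisting of $i$, the direction in which $L$ traverses the lane, and the element $\gamma\cdot\pin(p)$, where $\gamma$ is the label of the path from its source to $p$. There are at most $c$ colors.

Follow each path of $L$. On entering a lane, jump to the point where the path leaves the last lane of the same color, and continue from there. There are at most $c$ jumps in total, and no lane belongs to two of them. Each jump joins a first port and a last port. So the jumps can be realized together by moving tokens. By the choice of colors, the label accumulated after each jump is the same as in $L$. The resulting linkage is equivalent to $L$. It omits the end ports of a lane that belongs to no jump, a contradiction.
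\end{proof}

\subsection{The linkage outside a grid}

Now consider a cable with lanes $1,\dots,N$ and more than $4c$ slices, in which consecutive lanes are adjacent. We call its lanes \emph{strands}. Their first ports and their last ports form two \emph{rows}. The subpaths of $L$ that remain after deleting the interiors of the strands are \emph{arcs}. Two consecutive ports of a row form a \emph{regular pair} if their arcs are distinct and the other ends of these arcs are again consecutive ports of a row.

\begin{lemma}\label{lem:regular}
The number of irregular pairs is bounded.
\end{lemma}

\begin{proof}
Consider an irregular pair $p,p'$, and let $q,q'$ be the other ends of their arcs. After discarding a bounded number of pairs, we may assume that $q$ and $q'$ are ports, and that the strands $x,x',y,y'$ of $p,p',q,q'$ have distance more than $2c$ from $1$ and $N$. The \emph{window} of a strand consists of the strands at distance at most $2c$ from it. The \emph{configuration} of the pair is the tuple that lists the windows of $x,x',y,y'$.

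Each strand lies in a bounded number of configurations. So if there are many irregular pairs, many configurations are pairwise disjoint. By Ramsey's theorem, there is a long sequence of these with the following properties. For each position $u$ in the tuple, the strands $u^1,u^2,\dots$ lie on the same path of $L$, which traverses all of them in the same direction. Moreover, the order of $u^i$ and $v^j$ along $L$ depends only on $u$, $v$, and the order of $i$ and~$j$.

\smallskip\noindent\emph{A second cable.}
Each sequence $u^1,u^2,\dots$ is monotone along $L$. Two such sequences on the same path are either separated, with one entirely before the other, or \emph{in step}: they run in the same direction, and in this direction $u^i,v^i$ both precede $u^j,v^j$ whenever $i<j$. Being in step is an equivalence relation, and different classes span disjoint subpaths of $L$. These subpaths are the lanes of a new cable whose $i$th slice contains the $i$th configuration. From now on, ``lane'' refers to the new cable. By Corollary~\ref{cor:detour} we can fix a slice without a detour, and we work with its configuration.

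In this slice no rung has both ends on one lane, and no two rungs join the same two lanes in opposite orders. Either would give a detour. So two consecutive strands of a window lie on different lanes. Moreover, their directions both agree or both disagree with the directions of their lanes.

In fact all strands of a window lie on different lanes. Otherwise there are consecutive strands $u_0,\dots,u_t$, listed in increasing or decreasing order, such that $u_0,\dots,u_{t-1}$ lie on different lanes and $u_t$ comes after $u_0$ on the same lane. The old cable has more than $4c$ slices. So we can choose rungs $e_i$ between $u_{i-1}$ and $u_i$ such that, for $0<i<t$, the lane of $u_i$ meets $e_{i+1}$ before $e_i$. Leaving the lane of $u_{i-1}$ by $e_i$, for every $i$, gives a detour.

Thus each window gives a path $z_{-2c}\dots z_{2c}$ in the new lane graph. Its middle lane $z_0$ has no third neighbor. Indeed, a neighbor outside $z_{-c},\dots,z_c$ is the short leg of a yard. A neighbor $z_j$ with $2\le j\le c$ gives a yard with the legs $z_j\dots z_{j+c-1}$, $z_{-1}\dots z_{-c}$, and $z_1$; negative $j$ is symmetric. Both cases contradict Lemma~\ref{lem:yard}.

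\smallskip\noindent\emph{The pair is regular.}
In every configuration, $x$ and $y$ are successive strands along $L$. So their sequences are in step, and they lie on a common lane $a$. Likewise $x'$ and $y'$ lie on a common lane $a'$, which is adjacent to $a$. After reversing the new cable if necessary, $y$ is the next strand after $x$ on $a$. The ports $p,p'$ lie in the same row, so $y'$ is then the next strand after $x'$ on~$a'$.

The lane $a$ has exactly two neighbors. Hence exactly one of the strands $y\pm1$ lies on $a'$; call it $z'$. Likewise exactly one of the strands $y'\pm1$ lies on $a$; call it $z$. We have $z'\ne x'$, because $x$ is the only strand on $a$ consecutive to $x'$. Rungs between $a$ and $a'$ do not cross, so $z'$ comes after $x'$. Thus $z'$ equals $y'$ or comes after it. In the same way, $z$ equals $y$ or comes after it.

If $z'\ne y'$, then $y$ and $y'$ are not consecutive, so $z\ne y$. The rungs between $y,z'$ and between $z,y'$ then cross. Hence $z'=y'$. So $y$ and $y'$ are consecutive strands, and their lanes enter them at $q$ and $q'$. These ports therefore lie in the same row, and the pair $p,p'$ is regular. This is a contradiction.
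\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
A \emph{diagram} of width $N$ has two rows of $N$ ports, at most $k$ numbered source--sink pairs, and a perfect matching of all these points by arcs. Each arc has a weight in $\Gamma$ for each direction. We require that joining the $i$th ports of the two rows, for every $i$, creates only paths from sources to their sinks. The \emph{value} of the diagram is the list of the products of the weights along these paths. A diagram is \emph{reducible} if deleting one or more arcs between ports, together with their ends, leaves a diagram of the same value. Regular pairs are defined as above. Let $\iota$ be the bound from Lemma~\ref{lem:regular}.

We claim that only finitely many irreducible diagrams have at most $\iota$ irregular pairs. Cut the rows at the irregular pairs into at most $\iota+2$ intervals. Each interval is either a single port matched to a terminal, or is matched monotonically onto another interval. It is not matched onto itself, since its middle pair would then be irregular. So a diagram is described by one of finitely many shapes and a bounded number of words over $\Gamma^2$, each listing the weights in one band of parallel arcs. By Higman's lemma~\cite{Hig}, every infinite family contains two diagrams of the same shape and value such that each word of the first is a subsequence of the corresponding word of the second. The second is reducible. This proves the claim.

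Hence there is an $N$ such that every diagram of width $N$ with at most $\iota$ irregular pairs is reducible. Such an $N$ can be computed by exhaustive search.

Suppose that the treewidth of the quotient is very large. A large connected graph contains a star with $2c$ leaves or a path on $N$ vertices. By Lemmas~\ref{lem:grow} and~\ref{lem:yard}, we obtain a cable of $N$ strands with enough slices to apply Lemma~\ref{lem:moves} with $n=2N^2$. Give an arc from $p$ to $q$ with label $\gamma$ the weight $\pout(p)\gamma\,\pin(q)$, where $\pin=\pout=1$ at terminals. This defines a diagram whose value is the list of labels of $L$. By Lemma~\ref{lem:regular} it is reducible. Keep the arcs of the reduced diagram, and join the remaining ports of the two rows in order by moving tokens. The resulting linkage is equivalent to $L$ and omits a port, a contradiction.
\end{proof}

\section{Combing labelled linkages}\label{sec:comb}

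\subparagraph{Tilings.}
A \emph{tiling} of order $m$ with \emph{apex set} $A$ is a family of disjoint connected sets $C_p\subseteq V(G)\setminus A$, $p\in[m]^2$, called \emph{cells}, such that:
\begin{enumerate}
\item[(i)] horizontally or vertically consecutive cells are joined by an edge;
\item[(ii)] if $p$ is not on the boundary of $[m]^2$, then every neighbor of $C_p$ in $G-A$ lies in a cell $C_{p'}$ with $\|p-p'\|_\infty\le1$.
\end{enumerate}
We use the algorithmic Flat Wall Theorem in the following form.

\begin{proposition}[\cite{GM13,flat}]\label{prop:flat}
There are computable functions $a,g$ and an algorithm that, given $t$, $m$, and a $K_t$-minor-free graph $G$, finds in time $O_{t,m}(|G|)$ one of the following: a tree decomposition of width at most $g(t,m)$, or a tiling of order $m$ with $|A|\le a(t)$ whose cells together induce a graph of treewidth at most $g(t,m)$.
\end{proposition}

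The cited theorem provides a flat wall in $G-A$ whose compass has bounded treewidth. To obtain the tiling, divide the central part of the wall into connected square pieces, each several bricks wide. Add each component of $G-A$ minus the wall that has a neighbor in a piece to one such piece. By flatness, a path that leaves the central part and first returns to the wall does so on the same brick. This gives~(ii).

\subparagraph{Rings and rails.}
Let $Q$ be a square of cells such that all positions within distance $r+1$ of $Q$ belong to the tiling. A vertex in a cell at distance $j\le r$ from $Q$ has \emph{level} $j$. All other vertices of $G-A$ have level $r+1$. Levels of adjacent vertices differ by at most one. Each level $j\in[r]$ is connected; we call it a \emph{ring}.

In each of $W$ rows of $Q$, fix a path that visits the cells of levels $1,\dots,r$ to the right of $Q$ in this order, with one edge between consecutive cells. These $W$ disjoint paths are the \emph{rails}.

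\begin{lemma}\label{lem:comb}
Given $k,z,\Gamma$, one can compute $W$ and $r_0$ such that the following holds for every square with $W$ rails. Let $J$ be an interval of at least $r_0$ rings and let $L_0$ be a linkage of order at most $k$ in $G-A$. Then there is an equivalent linkage, using only vertices of $L_0$ and of the rings in $J$, whose part in some $z$ consecutive rings of $J$ is a subgraph of the rails.
\end{lemma}

\begin{proof}
Put $W=2w(k,\Gamma)+2$ and $M=M(W)$. Let $T$ be the union of one spanning tree for each ring in $J$. Among the linkages in $L_0\cup T$ equivalent to $L_0$, choose $L$ with the fewest edges outside $T$. Grow the components of $(V(L),E(L)\cap E(T))$ along $T$ until they cover every tree of $T$ that meets $L$. This gives a frame on the union of $L$ and these trees. It is rigid by the choice of~$L$.

A \emph{traversal} of an interval $[a,a']$ of rings is a subpath of $L$ between levels $a$ and $a'$ whose inner vertices have levels strictly in between. An interval of at least $W$ rings has at most $W$ traversals. To see this, consider all unions of a traversal and a ring of the interval. In the quotient they are connected and pairwise intersecting. Each vertex of the quotient lies in at most one ring and at most two traversals. With more than $W$ traversals, these unions could not be hit by $w+1$ vertices, contrary to Theorem~\ref{thm:frame}.

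Start with a long subinterval $I$ of $J$ that contains no terminal. Divide it into $3M$ equal \emph{sections}, where consecutive sections share one ring. Every section has at least as many traversals as $I$. If one has more, replace $I$ by it and repeat. This happens at most $W$ times. So, for large $r_0$, we reach an interval $I$ whose sections have at least $2W+z+2$ rings and the same number $s\le W$ of traversals as~$I$.

Let $P_1,\dots,P_s$ be the traversals of $I$, directed outwards. Each contains exactly one traversal of each section, and there are no others. Since $I$ contains no terminal, no other part of $L$ reaches a section other than the first and the last. If $s=0$ we are done, so assume $s\ge1$.

Consider one of the sections numbered $2,5,\dots,3M-1$, say $[a,a']$. Let $u_i$ be the first vertex of $P_i$ on level $a$, and let $v_i$ be its last vertex on level $a'$. The subpaths $P_i[u_i,v_i]$ stay strictly inside the union of this section and its two neighbors. The rest of $L$ avoids all levels strictly between $a$ and~$a'$.

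Consider the rings $a+1,\dots,a+W$, together with the parts of the paths $P_i$ from $u_i$ to their first vertices on level $a+W$. Any $s-1$ vertices miss one of these parts, one of these rings, and one of the first $s$ rails. By Menger's theorem, this subgraph has disjoint paths from $u_1,\dots,u_s$ to the last vertices on level $a+W$ of these rails. Symmetrically, we link $v_1,\dots,v_s$ to the first vertices of the same rails on level $a'-W$. Joining the two families along the rails gives disjoint paths from the $u_i$ to the $v_i$, in some order. Strictly between levels $a+W$ and $a'-W$ they use only rails.

These $M$ replacements satisfy the hypotheses of Lemma~\ref{lem:cancel}, applied to the interiors of the $P_i$. So some non-empty set of them produces an equivalent linkage, as required.
\end{proof}

The rails lie to the right of $Q$, so the combed linkage avoids a square of cells to the left of $Q$. This gives the following.

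\begin{corollary}\label{cor:avoid}
Given $k,z,\Gamma$, one can compute $m$ such that the following holds. For every linkage $L$ of order at most $k$ in $G-A$ and every $(m\times m)$-square $Q$ of cells, some equivalent linkage uses only vertices of $L$ and $Q$ and avoids a $(z\times z)$-subsquare of~$Q$.
\end{corollary}

\section{Model checking on minor-free graphs}\label{sec:minor}

Fix $\varphi$, $\Gamma$, and a $K_t$-minor-free input graph $G_0$. In this section, ``bounded'' means bounded by a computable function of $\varphi,\Gamma,t$. Write $\varphi$ with $\neg,\wedge,\exists$ and explicit guards. Give each quantifier its own variable, and number the variables $v_1,\dots,v_d$ from left to right. We treat the value of a vertex variable as a singleton. Let $k$ bound the number of paths in an atom, and let $b$ be the largest bidimensionality bound in~$\varphi$.

\subparagraph{Faithful instances.}
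An \emph{instance} is an induced subgraph $G$ of $G_0$ with \emph{ranges} $R_1,\dots,R_d\subseteq V(G)$. Formulas are evaluated in $G$, with the value of $v_i$ contained in $R_i$. Assignments that respect the ranges are \emph{admissible}. The instance is \emph{faithful} if every subformula of $\varphi$, under every admissible assignment, has the same truth value in the instance as in $G_0$. Initially $G=G_0$ and all ranges are $V(G_0)$.

In a faithful instance, every witness of a guarded quantifier has bidimensionality at most $b$ in $G_0$, and hence in $G$. Put $\beta=(b+1)^4$. Any $\beta$ vertices of a grid at distance at least $b+1$ from its boundary have bidimensionality at least $b+1$~\cite[Lemma~3.1]{DFHT}. We therefore discard the $b+1$ outer layers of every tiling. After this, \emph{every witness meets at most $\beta$ cells}.

\subsection{Exchanging the inside of an annulus}

Fix a faithful instance and a tiling with $|A|\le a(t)$. Take $W$ and $r_0$ from Lemma~\ref{lem:comb}, for order $k+a(t)$ and $z=2$. Put $r_e=(\beta+1)^er_0$, and let $Q$ be a square with $r_d$ rings and $W$ rails.

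Let $G_j$ be the subgraph induced by $A$ and the levels at most $j$. Let $S_j$ consist of $A$ and the last vertices of the rails on level $j$. Let $K$ be the labelled, colored graph $G_{r_d}$, with predicates for the ranges and levels and with constants for the vertices of all sets $S_j$. Its signature is bounded, whatever the size of $Q$. A \emph{type} of rank $\rho$ is a $\CMSO_2$ theory of quantifier rank $\rho$, with the moduli that occur in~$\varphi$.

An interval $J$ of rings is \emph{clear} for an assignment $\alpha$ if no value of $\alpha$ meets a ring in $J$. In this case $\alpha^-$ is the restriction of the values to $A$ and the levels below $J$, and $\alpha^+$ is their restriction to the levels above~$J$.

\begin{lemma}\label{lem:exchange}
There is a bounded $\rho$ such that the following holds. Let $\theta$ be a subformula of quantifier depth at most $e$. Let $J$ be an interval of $r_e$ rings that is clear for admissible assignments $\alpha$ and $\alpha'$. Suppose that $\alpha^+=\alpha'^+$ and that $(K,\alpha^-)$ and $(K,\alpha'^-)$ have the same type of rank $\rho+e$. Then $\theta$ has the same truth value under $\alpha$ and~$\alpha'$.
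\end{lemma}

\begin{proof}
We use induction on $\theta$. Boolean connectives are immediate. So are all atoms except the disjoint-paths atoms, because the only edges between the inner and outer parts are incident with $A$, whose vertices are constants.

Let $L$ witness a disjoint-paths atom under $\alpha$. Apply Lemma~\ref{lem:comb} to $L-A$ and $J$, and put the apex vertices back. Since $J$ is clear, the result is still a witness. For some $j,j+1\in J$, it uses only rail edges between these two rings. So its edges outside $G_j$ meet $G_j$ only in~$S_j$.

Cut its part in $G_j$ at all vertices of $S_j$. We obtain a bounded list of paths, each with its ends in $S_j$ or among the terminals. Call the list of their ends and labels a \emph{request}. A \emph{solution} of the request consists of internally disjoint paths in $G_j$ with these ends and labels, which avoid the forbidden sets and have no inner vertex in $S_j$ or among the terminals. The existence of a solution is a $\CMSO_2$ property of $(K,\alpha^-)$ of bounded rank. Choose $\rho$ at least this large. Then the request also has a solution under $\alpha'$. Together with the unchanged outer edges, it witnesses the atom under~$\alpha'$.

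Finally, let $\theta=\exists v_i\,\theta'$, and let $X$ be a witness under $\alpha$. It meets at most $\beta$ rings, so it avoids a subinterval $J'\subseteq J$ of $r_{e-1}$ rings. Split $X$ into $X^-$ and $X^+$ with respect to $J'$. By equality of types, there is a set $Y$ such that $(K,\alpha^-,X^-)$ and $(K,\alpha'^-,Y)$ have the same type of rank $\rho+e-1$. In particular, $Y$ lies in $R_i$ and in the union of $A$ and the levels below $J'$. It is empty or a singleton whenever $X^-$ is. By induction, $Y\cup X^+$ is a witness under $\alpha'$. The converse is symmetric.
\end{proof}

\subsection{Reducing the instance}

In the next two lemmas the tiling comes from Proposition~\ref{prop:flat}. So $K$ has bounded treewidth, and Courcelle's theorem applies to it.

\begin{lemma}\label{lem:range}
For every $z$ there is a computable $m$ such that the following holds. Suppose that an $(m\times m)$-square of a faithful instance is disjoint from $R_1,\dots,R_{i-1}$. Then in linear time we can shrink $R_i$, preserving faithfulness, so that it avoids a $(z\times z)$-subsquare.
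\end{lemma}

\begin{proof}
Choose a large square $Q$ whose $r_d$ rings lie in the given square. Consider all types of rank $\rho+d$ of structures $(K,Y)$ in which $Y$ meets at most $\beta$ cells. For each such type, mark at most $\beta$ cells whose union with $A$ contains a set of that type. This takes a bounded number of calls to Courcelle's theorem. Remove from $R_i$ all vertices in unmarked cells of $Q$. The number of marked cells has a bound independent of $m$, so for large $m$ some $(z\times z)$-subsquare of $Q$ is unmarked.

It suffices to show that the subformula $\exists v_i\,\theta$ keeps its truth value under every admissible assignment $\alpha$. Let $X$ be a witness in the old range. It avoids an interval $J$ of $r_{d-1}$ rings. The free variables are among $v_1,\dots,v_{i-1}$, so $J$ is clear for $\alpha$, and $\alpha^-$ consists of constants from $A$. Let $Y$ be the marked representative of the type of $(K,X^-)$. Then $(K,\alpha^-,X^-)$ and $(K,\alpha^-,Y)$ have the same type. By Lemma~\ref{lem:exchange}, $Y\cup X^+$ is a witness, and it lies in the new range.
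\end{proof}

\begin{lemma}\label{lem:delete}
There is a bounded $m$ such that the following holds. If an $(m\times m)$-square of a faithful instance is disjoint from all ranges, then in quadratic time we can find a vertex whose deletion preserves faithfulness.
\end{lemma}

\begin{proof}
Choose $Q$ as before. Admissible values now meet $G_j$ only in $A$. So the requests from the proof of Lemma~\ref{lem:exchange} have all their ends in $S_j$, and forbidden sets are irrelevant to the inner vertices of their solutions. There is a bounded number of such requests over all $j$. Call a vertex $v$ in $Q$ \emph{safe} if every solvable request has a solution that avoids $v$. Deleting a safe vertex changes no atom under any admissible assignment, so it preserves faithfulness. Safety can be tested in linear time by Courcelle's theorem.

It remains to show that a safe vertex exists. Fix one solution for each solvable request. Deleting $S_j$ from it leaves a linkage of bounded order in $G-A$. Apply Corollary~\ref{cor:avoid} to the first of these linkages inside $Q$, then to the second inside the subsquare that the first now avoids, and so on. Each rerouted linkage stays in $G_j-S_j$, so it still gives a solution. For large $m$ the last subsquare is non-empty, and its vertices are safe.
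\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Put $t=|H|$. We maintain a faithful instance and repeatedly apply Proposition~\ref{prop:flat} with a sufficiently large bounded $m$. If it returns a tree decomposition, we evaluate $\varphi$ with its ranges by Courcelle's theorem. Otherwise we apply Lemma~\ref{lem:range} for $i=1,\dots,d$ to nested squares, and then delete a vertex by Lemma~\ref{lem:delete}. There are at most $|G_0|$ rounds, each taking quadratic time.
\end{proof}

\section{Collapse on unbreakable graphs}\label{sec:collapse}

In this section $\Gamma$ is abelian and written additively, and labellings are skew. A graph is \emph{$(q,\kappa)$-unbreakable} if every separation $(A,B)$ of order at most $\kappa$ has $|A\setminus B|\le q$ or $|B\setminus A|\le q$. We call the corresponding side \emph{small}.

\begin{lemma}\label{lem:collapse}
For every $\varphi\in\LG$ there is a $\kappa$ such that for every $q$ there is a $t$ with the following property. Given a $(q,\kappa)$-unbreakable graph $G$ with a skew labelling and a model of $K_t$, one can compute a bounded number of new vertex colors and an $\FO$ sentence of bounded size that holds in the colored graph if and only if $G\models\varphi$. The bounds depend only on $\varphi,\Gamma,q$. The running time is polynomial, with an absolute exponent.
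\end{lemma}

\subsection{Clique models}

The next lemma is a variant of the rooted clique lemma of Robertson and Seymour~\cite{GM13}, with the same proof idea. We need the branch sets to remain intact.

\begin{lemma}\label{lem:root}
Let $S$ be a set of $s$ vertices, and let $T_1,\dots,T_m$, $m\ge2s$, be the branch sets of a clique model disjoint from $S$. Suppose that no separation $(A,B)$ of order less than $s$ has $S\subseteq A$ and some $T_i\subseteq B\setminus A$. Then there are $s$ disjoint paths from $S$ to $s$ distinct branch sets that meet these branch sets only in their last vertices.
\end{lemma}

\begin{proof}
We use induction on the size of the graph, under a weaker assumption on the disjoint non-empty sets $T_i$. Each set is either \emph{free}, meaning disjoint from $S$, connected, and adjacent to all other sets, or has a vertex of $S$ in each of its components. The paths must end in free sets.

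At least $s$ sets are free. If they are all singletons, Menger's theorem applies. Otherwise, let $e$ be an edge inside a free set. If contracting $e$ preserves the hypothesis, we apply induction and lift the paths. If not, there is a separation $(A,B)$ of order $s$ with $S\subseteq A$, some $T_i\subseteq B\setminus A$, and both ends of $e$ in $S'=A\cap B$. Then $S'\ne S$, so $G[B]$ is smaller than $G$. By Menger's theorem, $S$ is linked to $S'$ in~$G[A]$.

Every set $T_j\cap B$ is non-empty, because $T_i$ is adjacent to all other sets. It is either an old free set contained in $B\setminus A$, or has a vertex of $S'$ in each component. A forbidden separation of $G[B]$ would extend to one of $G$. So we apply induction to $G[B]$ and $S'$, and concatenate the paths.
\end{proof}

\emph{Shifting} by a function $\pi\colon V(G)\to\Gamma$ replaces $\lambda(u,v)$ by $\pi(u)+\lambda(u,v)-\pi(v)$. Let $\Lambda$ be a subgroup of $\Gamma$. A subgraph is \emph{$\Lambda$-balanced} if all its cycles have labels in $\Lambda$. Equivalently, some shifting puts all its edge labels into~$\Lambda$.

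A \emph{$\Lambda$-model} of order $n$ consists of $n$ disjoint trees and distinct \emph{designated edges} such that, after some shifting, the following holds. All tree edges have label $0$. For every ordered pair of distinct trees and every $\gamma\in\Lambda$, one designated edge runs from the first tree to the second with label~$\gamma$.

\begin{proposition}[Geelen and Gerards~\cite{GG}]\label{prop:GG}
For all $\Gamma$ and $n$ there is an $h\ge n$ such that the following holds.
\begin{enumerate}
\item[(a)] A graph with a $K_h$ minor has a $\{0\}$-model of order $n$.
\item[(b)] Suppose that $G$ has a $\Lambda$-model of order $4h$. Then either $G$ has a $\Lambda'$-model of order $n$, with $\Lambda'\supsetneq\Lambda$, whose designated edges are among the given ones, or there is a set $Z$ of fewer than $h$ vertices such that a $\Lambda$-balanced block of $G-Z$ contains more than half of the designated edges.
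\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{CGGGLS,CCG}]\label{prop:Apaths}
Given a graph with a skew labelling and a vertex set $U$, one can compute in polynomial time a set that meets all paths with non-zero label between vertices of $U$, and whose size is at most twice the maximum number of disjoint such paths.
\end{proposition}

The subgroup in Proposition~\ref{prop:GG}(b) can grow fewer than $|\Gamma|$ times. So there is a $T(n)\ge n$ such that, starting from a $\{0\}$-model of order $T(n)$, iteration reaches the second outcome with a model of some order $4h$, where $n\le4h\le T(n)$.

\subsection{The proof of Lemma~\ref{lem:collapse}}

\subparagraph{Constants.}
Let $k,p\ge1$ bound the numbers of paths and forbidden sets in an atom of $\varphi$, including its guards. Let $b$ be the largest bidimensionality bound, and let $\nu$ be the number of subgroups of $\Gamma$. Put $\tau_0=0$ and, for $0\le i\le\nu$,
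\[
z_i=\nu\tau_i,\qquad s_i=2(k+z_i)+p(b+1)^2,\qquad n_i=2(z_i+s_i)^2,\qquad \tau_{i+1}=2T(n_i).
\]
Put $\tau=\tau_{\nu+1}$ and $\kappa=3\tau+1$. Given $q$, choose $t>(p+1)q+2\kappa$ so large that $G$ contains the following two objects.

The first is a family of $3\tau+1$ disjoint cycles, each with more than $2q+\kappa+1$ vertices. We compute them from the model of $K_t$. For $|Z|\le3\tau$, unbreakability implies that exactly one block $B(Z)$ of $G-Z$ has more than $q+1$ vertices. It contains each of these cycles that avoids~$Z$.

The second is a $\{0\}$-model of order greater than $q+\kappa$, used only in the analysis. Let $(A,B)$ have order $z\le\kappa$ and small side $A$. Some tree of the model avoids $A$. So every tree that meets $A$ also meets $A\cap B$, and therefore
\begin{equation}\label{eq:central}
\text{at most $z^2$ designated edges have an end in $A\setminus B$.}
\end{equation}
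This also holds for every model obtained from this one by Proposition~\ref{prop:GG}(b).

\subparagraph{Step 1: quantified sets are small.}
Let $\brg(G,X)\le b$ and $s=(b+1)^2$. Add a set $S$ of $s$ new vertices, each adjacent to all of $X$. The conclusion of Lemma~\ref{lem:root} for the model of $K_t$ would give a model of $K_s$ in $G$ in which every branch set meets $X$. This is impossible. So there is a separation $(A,B)$ of order less than $s$ with $S\subseteq A$ and a branch set in $B\setminus A$. Some new vertex lies in $A\setminus B$, hence $X\subseteq A$. All but fewer than $s$ branch sets lie in $B\setminus A$. Thus $X$ lies in the small side of a separation of $G$ of order less than $(b+1)^2$. In particular, $|X|\le q+(b+1)^2$.

We replace each set quantifier by this many vertex quantifiers, treating the empty set separately and keeping the guard. Membership and counting atoms become first-order. It remains to express the disjoint-paths atoms. We may assume that their forbidden sets satisfy their guards.

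\subparagraph{Step 2: computing a subgroup.}
Say that $Z$ \emph{balances} $\Lambda$ if $B(Z)$ is $\Lambda$-balanced. We claim that if some set $Z$ of size at most $\tau$ balances $\Lambda$, then we can compute a set $Z_\Lambda$ of size at most $2|Z|$ that does so too.

Let $U_0$ contain two vertices from each fixed cycle. For every $U\subseteq U_0$ and every shifting supported on $U$, apply Proposition~\ref{prop:Apaths} over $\Gamma/\Lambda$. Let $Z_\Lambda$ be a smallest output of size at most $2\tau$ that balances $\Lambda$, if there is one.

To prove the claim, take $U=U_0\cap B(Z)$ and the restriction to $U$ of a shifting that puts all labels of $B(Z)$ into $\Lambda$. A path between vertices of a block stays in that block. So $Z$ meets every path between vertices of $U$ whose label is outside $\Lambda$, and the output $Z'$ has size at most $2|Z|$. One fixed cycle avoids $Z\cup Z'$, so $B(Z')$ contains two vertices of $U$. Every cycle $C$ of $B(Z')$ is joined to them by two disjoint, possibly trivial, paths in $B(Z')$. The two ways around $C$ give two paths with labels in $\Lambda$. Their difference is the label of $C$. Hence $Z'$ balances~$\Lambda$.

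Choose $i\le\nu$ such that no computed set $Z_\Lambda$ has size in $(\tau_i,\tau_{i+1}]$. Consider the subgroups $\Lambda$ with $|Z_\Lambda|\le\tau_i$; they include $\Gamma$. Let $\Lambda^*$ be their intersection, and let $Z$ be the union of their sets $Z_\Lambda$. Then $|Z|\le z_i$, and $Z$ balances~$\Lambda^*$.

We claim that $G$ has a $\Lambda^*$-model of order at least $n_i$ that satisfies~\eqref{eq:central}. Iterating Proposition~\ref{prop:GG} gives a $\Lambda$-model of order $4h$, with $n_i\le4h\le T(n_i)$, and a set $Z'$ of fewer than $h$ vertices. A $\Lambda$-balanced block of $G-Z'$ contains more than $h^2$ designated edges. Any block other than $B(Z')$ lies in the small side of a separation of order at most $h$ and has at most one vertex in its separator. By~\eqref{eq:central}, the balanced block must be $B(Z')$. So $|Z_\Lambda|\le2h\le\tau_{i+1}$, and hence $|Z_\Lambda|\le\tau_i$. This gives $\Lambda^*\subseteq\Lambda$ and proves the claim.

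We shift so that all labels of $B(Z)$ lie in $\Lambda^*$. We add colors for the individual vertices of $Z$, for $B(Z)$, and for the values of the shifting. The change in the label of a path is determined by the colors of its ends. So it suffices to express the atoms for the shifted labelling.

\subparagraph{Step 3: expressing an atom.}
A first-order formula can guess how the paths pass through $Z$, including the neighbors they use. It thus suffices to express the existence of a linkage of order at most $k+z_i$ in $G'=G-Z$, with given terminals and labels, that avoids $p$ given sets. Let $Y\subseteq V(G')$ consist of the terminals and the vertices of these sets in $G'$.

A \emph{pocket} is a pair $S\subseteq A\subseteq V(G')$ such that $Y\subseteq A$, $|A\setminus S|\le q$, and no edge of $G'$ joins $A\setminus S$ to the outside of $A$. Its \emph{order} is $|S|$. By unbreakability, the union of the terminals and the small sides from Step~1 gives a pocket of order at most~$s_i$.

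Some pocket of minimum order has $S\subseteq B(Z)$. Indeed, let $u\in S\setminus B(Z)$. There is a set $C\subseteq B(Z)$ of at most one vertex such that the component $D$ of $G'-C$ containing $u$ avoids $B(Z)$. Replace $A$ by $A\cup D\cup C$ and $S$ by $(S\setminus D)\cup(C\setminus A)$. The order does not grow. More than $q$ vertices of $B(Z)$ remain outside, so by unbreakability this is again a pocket. Fewer vertices of its separator lie outside $B(Z)$, so we can iterate.

Fix any pocket of minimum order with $S\subseteq B(Z)$, and put $G''=G'-(A\setminus S)$. Every path of $G''$ between vertices of $S$ lies in $B(Z)$, so its label is in $\Lambda^*$. We claim that, conversely, \emph{every matching on $S$ with prescribed labels in $\Lambda^*$ is realized by disjoint paths of $G''$ with no inner vertex in $S$}.

Consider the $\Lambda^*$-model from Step~2. Each of its trees is incident with more than $(z_i+s_i)^2$ designated edges. By~\eqref{eq:central}, no tree lies strictly inside the small side of a separation of order at most $z_i+s_i$. So all trees that avoid $Z\cup S$ lie in $G''-S$, and there are at least $2|S|$ of them. For the same reason, a separation of $G''$ that violates the hypothesis of Lemma~\ref{lem:root} would give a pocket of smaller order. Hence that lemma links $S$ to distinct trees.

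For a matched pair, join its two paths through their two trees and one designated edge between these trees. As this edge varies, the label of the resulting path runs through a coset of $\Lambda^*$. All these labels lie in $\Lambda^*$, so the coset is $\Lambda^*$ itself. Different pairs use different trees. This proves the claim.

Consequently, the required linkage exists if and only if it exists in $G'[A]$ after adding some matching on $S$ with labels in $\Lambda^*$. Since $|A|\le q+s_i$, a first-order formula can guess the pocket, verify that it has minimum order and that $S\subseteq B(Z)$, and check this condition. This completes the proof of Lemma~\ref{lem:collapse}.\qed

\section{The model checking algorithm}\label{sec:mc}

We combine the two cases through the following theorem. It is the only source of non-uniformity.

\begin{proposition}[Lokshtanov, Ramanujan, Saurabh, and Zehavi~\cite{LRSZ}]\label{prop:LRSZ}
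Let $\psi$ be a $\CMSO_2$ sentence about graphs with distinguished vertex and edge sets. For every $\kappa$ there is a $q$ such that the following holds. If $\psi$ can be decided on $(q,\kappa)$-unbreakable inputs in time $O(n^c)$, where $c>4$, then it can be decided on all inputs in time $O(n^c)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Graphs that exclude $H$ as a topological minor have bounded degeneracy, so we can compute a proper coloring with a bounded number of colors. We encode the labelling by edge sets that record the label of each edge in the direction of increasing color. Let $\psi$ state that the input is a valid encoding of a simple $H$-topological-minor-free graph that satisfies $\varphi$. Take $\kappa$ from Lemma~\ref{lem:collapse}, then $q$ from Proposition~\ref{prop:LRSZ}, and then $t$ from Lemma~\ref{lem:collapse}.

Consider a $(q,\kappa)$-unbreakable input. We check the encoding and test in cubic time whether $H$ is a topological minor~\cite{GKMW}. We then search for a model of $K_t$~\cite{GM13}. If there is none, we apply Theorem~\ref{thm:minor}. Otherwise Lemma~\ref{lem:collapse} gives an equivalent first-order sentence. It can be evaluated in linear time, because $H$-topological-minor-free graphs have bounded expansion~\cite{DKT}. All exponents are absolute constants, so Proposition~\ref{prop:LRSZ} completes the proof.
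\end{proof}

\section{Expressive power and hardness}\label{sec:power}

\subparagraph{Labels add expressive power.}
With the constant labelling over $\mathbb Z_2$, a graph is bipartite if and only if no edge has its ends joined by a path of label~$0$.

\begin{lemma}
Bipartiteness is not definable in $\Lbrg$, even on $6$-regular graphs.
\end{lemma}

\begin{proof}
Let $G_n$ be the Cartesian product of three cycles of length $n$. It has a $K_n$ minor. For $n>\kappa$ it is $(\kappa^3,\kappa)$-unbreakable: the coordinate planes that avoid $\kappa$ given vertices have a connected union, which misses at most $\kappa^3$ vertices. For the trivial group, the proof of Lemma~\ref{lem:collapse} gives $i=0$, $Z=\emptyset$, and trivial colors. So every sentence of $\Lbrg$ agrees with one fixed $\FO$ sentence on all large $G_n$. By Hanf's theorem~\cite{Libkin}, that sentence has the same value for all large $n$. But $G_n$ is bipartite exactly when $n$ is even.
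\end{proof}

\subparagraph{Larger graph classes.}
Our logic contains $\Lttw$. By~\cite{source}, its model checking problem is therefore AW$[*]$-hard on every subgraph-closed class in which a subdivision of any given graph can be constructed in polynomial time. Under this encoding condition, the classes in Theorem~\ref{thm:top} are best possible.

\subparagraph{Infinite groups.}
With skew labels in $\mathbb Z$, first-order logic with the atom $\DP_0(x,y)$ is AW$[*]$-hard already on colored trees. Given a graph on $[n]$, create a root with one child for each vertex and each edge. Give the child of an edge $ij$ two leaves. Put $\pi=i$ and $\pi=j$ on these leaves, $\pi=i$ on the child of the vertex $i$, and $\pi=0$ elsewhere. Let $\lambda(u,v)=\pi(v)-\pi(u)$. Then $\DP_0(x,y)$ says that $\pi(x)=\pi(y)$, so adjacency in the given graph is definable.

\section{Research directions and open questions}\label{sec:open}

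\begin{enumerate}
\item \textbf{Arbitrary labels on topological-minor-free classes.} Does Theorem~\ref{thm:top} hold for all labellings covered by Theorem~\ref{thm:minor}, and in particular for lengths modulo~$3$? Only Lemma~\ref{lem:collapse} needs to be extended.
\item \textbf{Uniformity.} Can Proposition~\ref{prop:LRSZ} be replaced by an explicit dynamic program, as in~\cite{source}, so that Theorem~\ref{thm:top} becomes uniform and cubic?
\item \textbf{Bounds.} Is $w(k,\Gamma)$ at most exponential in a polynomial of $k$ and $|\Gamma|$? This is known for the trivial group~\cite{CGKTW}.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Boj} M.~Boja\'nczyk. Separator logic and star-free expressions for graphs. Preprint, 2021.
\bibitem{CGKTW} D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M.~Thilikos, S.~Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. arXiv:2605.14902, 2026.
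\bibitem{CCG} M.~Chudnovsky, W.~H.~Cunningham, J.~Geelen. An algorithm for packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica}, 2008.
\bibitem{CGGGLS} M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, P.~Seymour. Packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica}, 2006.
\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs I. \emph{Inf. Comput.}, 1990.
\bibitem{DFHT} E.~D.~Demaine, F.~V.~Fomin, M.~Hajiaghayi, D.~M.~Thilikos. Bidimensional parameters and local treewidth. \emph{SIAM J. Discrete Math.}, 2004.
\bibitem{DKT} Z.~Dvo\v r\'ak, D.~Kr\'al', R.~Thomas. Testing first-order properties for subclasses of sparse graphs. \emph{J. ACM}, 2013.
\bibitem{compound} F.~V.~Fomin, P.~A.~Golovach, I.~Sau, G.~Stamoulis, D.~M.~Thilikos. Compound logics for modification problems. \emph{ACM Trans. Comput. Log.}, 2025.
\bibitem{GG} J.~Geelen, B.~Gerards. Excluding a group-labelled graph. \emph{J. Combin. Theory Ser. B}, 2009.
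\bibitem{comb} P.~A.~Golovach, G.~Stamoulis, D.~M.~Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.}, 2023.
\bibitem{GST} P.~A.~Golovach, G.~Stamoulis, D.~M.~Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. SODA 2023.
\bibitem{GKMW} M.~Grohe, K.~Kawarabayashi, D.~Marx, P.~Wollan. Finding topological subgraphs is fixed-parameter tractable. STOC 2011.
\bibitem{GKS} M.~Grohe, S.~Kreutzer, S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM}, 2017.
\bibitem{Hig} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.}, 1952.
\bibitem{Huy09} T.~Huynh. \emph{The linkage problem for group-labelled graphs}. PhD thesis, University of Waterloo, 2009.
\bibitem{Huy26} T.~Huynh. The $k$-disjoint paths problem for group-labelled graphs. arXiv:2611.34307, 2026.
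\bibitem{KRW} K.~Kawarabayashi, B.~Reed, P.~Wollan. The graph minor algorithm with parity conditions. FOCS 2011.
\bibitem{KW} K.~Kawarabayashi, P.~Wollan. A shorter proof of the graph minor algorithm: the unique linkage theorem. STOC 2010.
\bibitem{Libkin} L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, 2004.
\bibitem{LY} C.-H.~Liu, Y.~Yoo. Disjoint paths problem with group-expressible constraints. STOC 2025.
\bibitem{LRSZ} D.~Lokshtanov, M.~S.~Ramanujan, S.~Saurabh, M.~Zehavi. Reducing CMSO model checking to highly connected graphs. ICALP 2018.
\bibitem{subconn} N.~M\"ahlmann, P.~Ossona de Mendez, N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M.~Thilikos, A.~Vigny. A logic for minor-free graph classes: model checking, dependence, and combinatorial reconfiguration. arXiv:2610.05263, 2026.
\bibitem{PSSTV} M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, A.~Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. ICALP 2022.
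\bibitem{Reed} B.~Reed. Tree width and tangles: a new connectivity measure and some applications. \emph{Surveys in Combinatorics}, 1997.
\bibitem{GM1} N.~Robertson, P.~Seymour. Graph minors I. Excluding a forest. \emph{J. Combin. Theory Ser. B}, 1983.
\bibitem{GM13} N.~Robertson, P.~Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 1995.
\bibitem{GM21} N.~Robertson, P.~Seymour. Graph minors XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B}, 2009.
\bibitem{source} I.~Sau, N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M.~Thilikos, A.~Vigny. Model checking for low monodimensionality fragments of CMSO on topological-minor-free graph classes. arXiv:2605.00192, 2026.
\bibitem{flat} I.~Sau, G.~Stamoulis, D.~M.~Thilikos. A more accurate view of the Flat Wall Theorem. \emph{J. Graph Theory}, 2024.
\bibitem{SST} I.~Sau, G.~Stamoulis, D.~M.~Thilikos. Parameterizing the quantification of CMSO: model checking on minor-closed graph classes. SODA 2025.
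\bibitem{SSSTV} N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M.~Thilikos, A.~Vigny. Model checking disjoint-paths logic on topological-minor-free graph classes. LICS 2024.
\bibitem{SSV} N.~Schirrmacher, S.~Siebertz, A.~Vigny. First-order logic with connectivity operators. \emph{ACM Trans. Comput. Log.}, 2023.
\end{thebibliography}
\end{document}
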